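\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\con}{\operatorname{Cont}}
\newcommand{\code}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{ex}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}

\title{The existence problem for unambiguous morphisms is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A morphism $\sigma$ of free monoids is {\em unambiguous} for a word $\bf U$ if $\sigma({\bf U})$ is non-empty and no other morphism takes $\bf U$ to $\sigma({\bf U})$. The words that have an unambiguous non-erasing morphism are known, and so are the words that have an unambiguous morphism over an infinite target alphabet.

We prove that over every finite target alphabet with at least two letters, no algorithm decides whether a word has an unambiguous morphism. More precisely, every recursively enumerable set of positive integers is the set of lengths of the images of one variable under the unambiguous morphisms of some word.
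\end{abstract}

\maketitle

\section{Introduction}

A {\em pattern} is a word over a countable alphabet of {\em variables}. Our patterns contain no terminal symbols. Let $\con({\bf U})$ be the set of variables of a pattern $\bf U$, and let $\Sigma$ be an alphabet. A morphism $\sigma:\con({\bf U})^*\to\Sigma^*$ is said to be {\em unambiguous} for $\bf U$ if $\sigma({\bf U})$ is not the empty word $\epsilon$ and $\sigma$ is the only morphism $\tau:\con({\bf U})^*\to\Sigma^*$ with $\tau({\bf U})=\sigma({\bf U})$. Both $\sigma$ and $\tau$ may {\em erase} variables, that is, send them to $\epsilon$.

For instance, the morphism $x\mapsto a$, $y\mapsto b$ is unambiguous for $xyyx$, while $xyxy$ has no unambiguous morphism at all. The pattern $xyxyzzz$ has no unambiguous non-erasing morphism, but the morphism that erases $x$ and $y$ and sends $z$ to $a$ is unambiguous for it.

The ambiguity of morphisms governs the learnability of pattern languages \cite{R}. Its systematic study was begun in 2006 by Freydenberger, Reidenbach and Schneider \cite{FRS}. They proved that for $|\Sigma|\ge 2$, a pattern has an unambiguous {\em non-erasing} morphism over $\Sigma$ exactly when it is not a fixed point of a non-trivial morphism. This condition is decidable and does not involve $\Sigma$.

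For arbitrary morphisms the situation is different. In 2010, Schneider \cite{S} gave an effective description of the patterns that have an unambiguous morphism over an infinite alphabet. He also showed that over finite alphabets the answer can depend on the number of letters, and he found some sufficient conditions for existence and for non-existence. Reidenbach and Schneider \cite{RS} showed that the set of unambiguous morphisms of one pattern can be empty, finite or infinite according to the size of $\Sigma$. They also related the existence problem to decision problems for multi-pattern languages. These papers leave the following question open.

\begin{question}[see \cite{S,RS}]\label{q}
Let $\Sigma$ be a finite alphabet with at least two letters. Is there an algorithm that decides whether a given pattern has an unambiguous morphism over $\Sigma$?
\end{question}

We answer Question \ref{q} in the negative for every such $\Sigma$. In Theorem \ref{main}, we turn each recursively enumerable set $K$ into a pattern whose unambiguous morphisms over $\Sigma$, taken up to a permutation of letters, correspond bijectively to the elements of $K$. In Theorem \ref{undec}, we show that the existence problem remains undecidable for patterns with a bounded number of variables. It follows that neither the size of the smallest suitable alphabet nor a bound on the length of the shortest unambiguous image can be computed (Corollary \ref{noncomp}). Deciding whether a pattern has only finitely many unambiguous morphisms is $\Sigma^0_2$-complete (Corollary \ref{fin}).

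The closest earlier undecidability results concern the inclusion problem for patterns {\em with} terminal symbols. It was proved undecidable by Jiang, Salomaa, Salomaa and Yu \cite{JSSY}, then over each fixed finite alphabet with at least two letters by Freydenberger and Reidenbach \cite{FR}, and for a bounded number of variables by Bremer and Freydenberger \cite{BF}. From these papers we take the method of listing, by means of patterns, all the ways in which a word can fail to encode a computation. Terminal symbols are essential there: without them, inclusion of erasing pattern languages is decidable \cite{JSSY}. Our main step is Theorem \ref{sim}, which shows that over a finite alphabet, unambiguity alone forces chosen variables to behave as terminal symbols.

\section{Unambiguous morphisms over infinite and one-letter alphabets}

We use $|w|$ for the length of a word $w$, and $\mathbb N$ for the set of non-negative integers. A non-empty word is {\em primitive} if it is not a proper power. Every non-empty word is a power of a unique primitive word, called its {\em primitive root}.

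If $\tau({\bf U})=\sigma({\bf U})$, then $\tau(x)$ is a factor of $\sigma({\bf U})$ for each $x\in\con({\bf U})$. Thus there are only finitely many candidates for $\tau$, and we obtain the following.

\begin{fact}\label{check}
Given $\bf U$ and $\sigma$, one can decide whether $\sigma$ is unambiguous for $\bf U$. The answer does not change if the target alphabet is enlarged.
\end{fact}

The next fact covers the alphabets excluded from Question \ref{q}. The infinite case is due to Schneider \cite{S}. We include a short proof for comparison with what follows.

\begin{fact}\label{easy}
If $\Sigma$ is infinite or $|\Sigma|=1$, then it is decidable whether a pattern has an unambiguous morphism over $\Sigma$.
\end{fact}

\begin{proof}
By Fact \ref{check}, it suffices to reduce the search to finitely many morphisms. Let $\sigma$ be unambiguous for $\bf U$, and let $S$ be the set of variables that $\sigma$ does not erase.

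Suppose that $\Sigma$ is infinite. We may regard the variables of $\bf U$ as letters of $\Sigma$. Let $\pi$ fix the variables in $S$ and erase the others. If $\tau({\bf U})=\pi({\bf U})$, then $\tau$ takes values in $S^*$ and $\sigma\tau({\bf U})=\sigma({\bf U})$, whence $\sigma\tau=\sigma$. So $\tau$ erases exactly the variables outside $S$. Comparing lengths, we see that $\tau$ sends each variable in $S$ to a single letter, and therefore $\tau=\pi$. Thus $\pi$ is unambiguous.

Suppose that $\Sigma=\{a\}$, and identify morphisms with their vectors of lengths. Choose $x\in S$, and let $\pi$ send $x$ to $a$ and erase the other variables. If $\tau({\bf U})=\pi({\bf U})$, then the morphism $\sigma-\pi+\tau$ takes $\bf U$ to $\sigma({\bf U})$, whence $\tau=\pi$. Thus $\pi$ is unambiguous.
\end{proof}

\section{A pattern that turns a system of equations into one equation}

\begin{lemma}[Fine and Wilf \cite{FW}]\label{FW}
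If a word has periods $p$ and $q$ and its length is at least $p+q-\gcd(p,q)$, then it has period $\gcd(p,q)$.
\end{lemma}

Words of the following form are a standard tool for combining word equations when $a$ and $b$ are constants (see \cite{KMP}).

\begin{fact}\label{prim}
If $a\ne b$ are letters and $u$ is a possibly empty word, then $uaub$ is primitive.
\end{fact}

\begin{proof}
Put $q=|u|+1$, and suppose that $uaub=v^t$ with $t\ge2$. Then $|v|\le q$. The prefix $uau$ has length $2q-1$ and periods $q$ and $|v|$. By Lemma \ref{FW}, it has period $g=\gcd(q,|v|)$. Since $v$ is a prefix of $uau$, it is a power of a word of length $g$. Hence $uaub$ has period $g$, and so it has period $q$. This gives $a=b$, a contradiction.
\end{proof}

We have no constants, so we need a way of combining equations in which nothing is assumed about the competing morphism.

\begin{lemma}\label{rigid}
For each $m\ge2$, one can construct a pattern ${\bf P}_m$ with $\con({\bf P}_m)=\{e_1,\dots,e_m\}$ such that every morphism sending $e_1$ and $e_2$ to two distinct letters is unambiguous for ${\bf P}_m$.
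\end{lemma}

\begin{proof}
Put $n=m+2$, $N=2n^2(n+1)$ and ${\bf M}=e_1e_2\cdots e_m$. Define
\[
{\bf A}_j={\bf M}^je_j\quad(1\le j\le m),\qquad {\bf A}_{m+1}={\bf M}^{m+1},\qquad {\bf A}_{m+2}={\bf M}^{m+2},
\]
\[
{\bf B}_j={\bf A}_je_1{\bf A}_je_2\quad(1\le j\le n),\qquad
{\bf P}_m={\bf B}_1^N{\bf B}_2^N\cdots{\bf B}_n^N .
\]
Let $\sigma(e_1)$ and $\sigma(e_2)$ be distinct letters, and let $\tau({\bf P}_m)=\sigma({\bf P}_m)$. Write $u_j=\sigma({\bf B}_j)$ and $v_j=\tau({\bf B}_j)$, so that
\begin{equation}\label{powers}
u_1^Nu_2^N\cdots u_n^N=v_1^Nv_2^N\cdots v_n^N .
\end{equation}
Each $u_j$ is primitive by Fact \ref{prim}. Put $\lambda=|\sigma({\bf M})|$. Then $\lambda\ge2$ and $|\sigma(e_j)|<\lambda$ for all $j$. Therefore,
\[
2\lambda<|u_1|<|u_2|<\dots<|u_n|=2n\lambda+2<2(n+1)\lambda .
\]
Put $L=\sum_i|u_i|=\sum_i|v_i|$. Then $L\le n(n+1)|u_j|$ for each $j$.

Fix $j$. In \eqref{powers}, the displayed occurrence of $u_j^N$ is covered by the $n$ displayed occurrences $v_1^N,\dots,v_n^N$. So for some $i=i(j)$, its overlap with $v_i^N$ has length at least
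\[
N|u_j|/n\ \ge\ 2L\ \ge\ |u_j|+|v_i| .
\]
In particular, $v_i\ne\epsilon$. By Lemma \ref{FW}, the overlap has period $g=\gcd(|u_j|,|v_i|)$. It contains a conjugate of the primitive word $u_j$, so $g=|u_j|$. It also contains a conjugate of $v_i$, which must then be a power of a conjugate of $u_j$. Thus the primitive root of $v_{i(j)}$ has length $|u_j|$.

The numbers $|u_j|$ are distinct, so the map $j\mapsto i(j)$ is injective. It is also non-decreasing, because the factors on both sides of \eqref{powers} are numbered from left to right. Hence $i(j)=j$ and $|v_j|\ge|u_j|$ for all $j$. Since both sets of lengths add up to $L$, we get $|v_j|=|u_j|$ for all $j$.

For a word $\bf w$ in $e_1,\dots,e_m$, put $\delta({\bf w})=|\tau({\bf w})|-|\sigma({\bf w})|$. We have shown that $2\delta({\bf A}_j)+\delta(e_1e_2)=0$, so $\delta({\bf A}_j)$ does not depend on $j$. Comparing ${\bf A}_{m+1}$ with ${\bf A}_{m+2}$ gives $\delta({\bf M})=0$. Consequently,
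\[
\delta(e_j)=\delta({\bf A}_j)=\delta({\bf A}_{m+1})=0\qquad(1\le j\le m).
\]
Now $\tau$ and $\sigma$ give each variable images of equal length and agree on ${\bf P}_m$. Therefore, $\tau=\sigma$.
\end{proof}

\section{How to simulate constants and forbid systems of equations}

Fix $k\ge2$, a set of variables $C=\{c_1,\dots,c_k\}$ called {\em constants}, and a finite set $X$ of further variables called {\em inputs}.

\begin{definition}\label{test}
An {\em assignment} over $\Sigma$ is a morphism $(C\cup X)^*\to\Sigma^*$ that sends $c_1,\dots,c_k$ to $k$ distinct letters.

A {\em test} is a finite set of equations ${\bf u}={\bf v}$ with ${\bf u}\in(C\cup X)^*$ and ${\bf v}\in(C\cup Y)^*$. Here $Y$ is a set of variables disjoint from $C\cup X$, each of which occurs in one of the equations. The elements of $Y$ are the {\em unknowns} of the test.

An assignment {\em satisfies} the test if it extends to a morphism $\theta$ on $(C\cup X\cup Y)^*$ such that $\theta({\bf u})=\theta({\bf v})$ for all equations of the test.
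\end{definition}

Let $T_1,\dots,T_p$ be tests. We first build a finite set $W$ of patterns out of $k+p+1$ disjoint copies of the variables. Define morphisms $\pi_0,\dots,\pi_{k+p}$ as follows:

\begin{itemize}
\item $\pi_0$ fixes all constants and inputs;
\item for $1\le i\le k$, the morphism $\pi_i$ erases $c_i$ and renames the other constants and the inputs;
\item for $1\le j\le p$, the morphism $\pi_{k+j}$ renames the constants, the inputs and the unknowns of $T_j$.
\end{itemize}
Each renaming is injective and uses its own set of new variables. For ${\bf u}\in(C\cup X)^*$, put
\[
[{\bf u}]=\pi_0({\bf u})\,\pi_1({\bf u})\cdots\pi_{k+p}({\bf u}).
\]
For an equation ${\bf u}={\bf v}$ of $T_j$, let $[{\bf u},{\bf v}]_j$ be the same product with the factor $\pi_{k+j}({\bf u})$ replaced by $\pi_{k+j}({\bf v})$.

The set $W$ consists of the patterns $[{\bf u}]$ for all ${\bf u}\in(C\cup X)^*$ of length one or two, together with the patterns $[{\bf u},{\bf v}]_j$ for all equations of all tests. We call the variables of $W$ outside $C\cup X$ {\em auxiliary}. From now on, {\em an assignment is understood to erase every variable outside $C\cup X$}.

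\begin{lemma}\label{copies}
Let $\sigma$ be a morphism on the variables of $W$ that erases all auxiliary variables but does not erase all of $C\cup X$.

(i) If $\sigma$ erases some constant, then some morphism $\tau\ne\sigma$ agrees with $\sigma$ on every pattern in $W$.

(ii) The same is true if $\sigma$ is an assignment that satisfies one of the tests.

(iii) If $\sigma$ is an assignment that satisfies none of the tests, and $\tau$ agrees with $\sigma$ on every pattern in $W$, then $\tau=\sigma$.
\end{lemma}

\begin{proof}
Observe that $\sigma$ takes both $[{\bf u}]$ and $[{\bf u},{\bf v}]_j$ to $\sigma({\bf u})$.

(i) Let $\sigma(c_i)=\epsilon$. Put $\tau\pi_i(x)=\sigma(x)$ for $x\in(C\cup X)\setminus\{c_i\}$, and let $\tau$ erase all other variables. Then $\tau$ takes both $[{\bf u}]$ and $[{\bf u},{\bf v}]_j$ to $\tau\pi_i({\bf u})=\sigma({\bf u})$. Since $\tau$ erases $C\cup X$, we have $\tau\ne\sigma$.

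(ii) Let $\theta$ be an extension that shows that $\sigma$ satisfies $T_j$. Put $\tau\pi_{k+j}=\theta$, and let $\tau$ erase all other variables. Then $\tau([{\bf u},{\bf v}]_j)=\theta({\bf v})=\sigma({\bf u})$. Also, $\tau$ takes $[{\bf u}]$, as well as $[{\bf u},{\bf v}]_{j'}$ for $j'\ne j$, to $\theta({\bf u})=\sigma({\bf u})$. Again $\tau\ne\sigma$.

(iii) Write $a_i=\sigma(c_i)$ and $\tau_s=\tau\pi_s$. Since $\tau([c_i])=a_i$, there is an index $s(i)$ such that $\tau_{s(i)}(c_i)=a_i$ and $\tau_r(c_i)=\epsilon$ for all $r\ne s(i)$. If $s(i)>s(j)$ for some $i$ and $j$, then $\tau([c_ic_j])=a_ja_i\ne a_ia_j$, which is impossible. So all the indices $s(i)$ have a common value $s$. Since $\pi_i$ erases $c_i$, we have $s\notin\{1,\dots,k\}$.

Let $x\in X$. Put $u=\tau_0(x)\cdots\tau_{s-1}(x)$ and $v=\tau_{s+1}(x)\cdots\tau_{k+p}(x)$. The patterns $[c_ix]$ and $[xc_i]$ give
\[
u\,a_i\,\tau_s(x)\,v=a_i\,\sigma(x),\qquad u\,\tau_s(x)\,a_i\,v=\sigma(x)\,a_i\qquad(i=1,2).
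\]
A non-empty $u$ would begin with both $a_1$ and $a_2$, and a non-empty $v$ would end with both. Hence $u=v=\epsilon$ and $\tau_s(x)=\sigma(x)$. We conclude that on $C\cup X$, the morphism $\tau_s$ coincides with $\sigma$, and every $\tau_r$ with $r\ne s$ erases all variables.

{\bf Case 1:} $s=k+j$ for some $1\le j\le p$. For each equation ${\bf u}={\bf v}$ of $T_j$ we have
\[
\tau_s({\bf v})=\tau([{\bf u},{\bf v}]_j)=\sigma({\bf u})=\tau_s({\bf u}).
\]
So $\sigma$ satisfies $T_j$, contrary to the hypothesis.

{\bf Case 2:} $s=0$. For each $j$ and each equation ${\bf u}={\bf v}$ of $T_j$ we have
\[
\sigma({\bf u})=\tau([{\bf u},{\bf v}]_j)=\sigma({\bf u})\,\tau_{k+j}({\bf v}).
\]
So $\tau$ also erases the copies of all unknowns. Therefore, $\tau=\sigma$.
\end{proof}

It remains to force the auxiliary variables to be erased and the constants to be distinct letters. For this we use the ambiguity that arises when the images of two variables share an end letter. This source of ambiguity is familiar from \cite{FRS,S}.

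\begin{theorem}\label{sim}
Given tests $T_1,\dots,T_p$, one can construct a pattern $\bf U$ with $C\cup X\subseteq\con({\bf U})$ that has the following properties.

(i) Over any alphabet, every assignment that satisfies none of the tests is unambiguous for $\bf U$.

(ii) Over an alphabet with at most $k$ letters, every morphism that is unambiguous for $\bf U$ is an assignment that satisfies none of the tests.

The number of variables in $\bf U$ depends only on $k$, $|X|$, $p$ and the numbers of unknowns in the tests.
\end{theorem}

\begin{proof}
List the patterns in $W$ as ${\bf w}_1,\dots,{\bf w}_m$ with ${\bf w}_1=[c_1]$ and ${\bf w}_2=[c_2]$. Let $\bf V$ be the result of substituting ${\bf w}_j$ for $e_j$, $1\le j\le m$, in the pattern ${\bf P}_m$ of Lemma \ref{rigid}.

Each constant has a left end and a right end, so there are $2k$ {\em ends} in all. For every unordered pair of distinct ends, take a new variable, called the {\em guard} of that pair. Let ${\bf l}_i$ be the product, in any order, of the guards of all pairs that contain the left end of $c_i$. Define ${\bf r}_i$ in the same way for the right end. For each auxiliary variable $y$, take one more new variable $y'$. Define a morphism $\Theta$ by
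\[
\Theta(c_i)={\bf l}_i\,c_i\,{\bf r}_i,\qquad \Theta(x)=x\ \ (x\in X),\qquad \Theta(y)=yy'\ \ (y\text{ auxiliary}),
\]
and put ${\bf U}=\Theta({\bf V})$. The statement about the number of variables is clear.

If $\varphi$ is a morphism on $\con({\bf V})^*$, let $\overline\varphi$ be its extension that erases all guards and all variables $y'$. Then $\overline\varphi\Theta=\varphi$, and so
\begin{equation}\label{ext}
\overline\varphi({\bf U})=\varphi({\bf V}).
\end{equation}

(i) Let $\sigma$ be an assignment that satisfies none of the tests. Evidently, $\sigma({\bf U})\ne\epsilon$. Suppose that $\tau({\bf U})=\sigma({\bf U})$, that is, $\tau\Theta({\bf V})=\sigma({\bf V})$. Since $\sigma({\bf w}_1)$ and $\sigma({\bf w}_2)$ are distinct letters, Lemma \ref{rigid} shows that $\tau\Theta({\bf w}_j)=\sigma({\bf w}_j)$ for all $j$. By Lemma \ref{copies}(iii), the morphisms $\tau\Theta$ and $\sigma$ agree on $\con({\bf V})$.

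Thus $\tau$ agrees with $\sigma$ on $X$, it erases $y$ and $y'$ for each auxiliary $y$, and it takes ${\bf l}_ic_i{\bf r}_i$ to the letter $\sigma(c_i)$. A guard either occurs twice in one of the words ${\bf l}_ic_i{\bf r}_i$, or occurs in two of these words, whose images are different letters. In both cases $\tau$ must erase it. Hence $\tau(c_i)=\sigma(c_i)$ for all $i$, and $\tau=\sigma$.

(ii) Let $\sigma$ be unambiguous for $\bf U$ over $\Sigma$, where $|\Sigma|\le k$. Put $\varphi=\sigma\Theta$. By \eqref{ext} we have $\overline\varphi({\bf U})=\sigma({\bf U})$, whence $\sigma=\overline\varphi$. If $\sigma(y)\ne\epsilon$ for an auxiliary variable $y$, then exchanging the images of $y$ and $y'$ changes $\sigma$ but not $\sigma({\bf U})$. So $\sigma$ erases every variable outside $C\cup X$. It does not erase all of $C\cup X$, because $\sigma({\bf U})\ne\epsilon$.

Morphisms that agree on all patterns in $W$ also agree on $\bf V$. Therefore, by Lemma \ref{copies}(i) and \eqref{ext}, all the words $u_i=\sigma(c_i)$ are non-empty.

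To the left end of $c_i$ we attach the first position of $u_i$, and to the right end we attach the last position. Suppose that two ends give {\em different} positions that carry the same letter $a$. Delete these two positions from the images of the constants, and send the guard of this pair of ends to $a$. Since all other guards are erased, this does not change $\sigma\Theta$. So we obtain a second morphism that takes $\bf U$ to $\sigma({\bf U})$, a contradiction. Hence different end positions carry different letters.

The words $u_1,\dots,u_k$ have at least $k$ end positions altogether, and more than $k$ if one of them has length at least two. Since $|\Sigma|\le k$, these words must be $k$ distinct letters. So $\sigma$ is an assignment. By Lemma \ref{copies}(ii) and \eqref{ext}, it satisfies none of the tests.
\end{proof}

\begin{ex}
For each $k\ge2$, there is a pattern whose unambiguous morphisms over a $k$-letter alphabet correspond bijectively to the pairs consisting of an ordering of the alphabet and a possibly empty square-free word.
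\end{ex}

\begin{proof}
Apply Theorem \ref{sim} to $X=\{x\}$ and the $k$ tests $\{x=y_1\,c_iy_2\,c_iy_2\,y_3\}$, where $1\le i\le k$.
\end{proof}

\section{Tests that detect incorrect computations}

We call a property of assignments {\em testable} if one can construct finitely many tests such that an assignment, over any alphabet, has the property if and only if it satisfies at least one of them. A finite disjunction of testable properties is testable.

When an assignment $\sigma$ is under consideration, we write $a=\sigma(c_1)$ and $b=\sigma(c_2)$. For a sequence $s=(s_1,\dots,s_\ell)\in\mathbb N^\ell$ with $\ell\ge1$, we put
\[
\code{s}=ba^{s_1}ba^{s_2}b\cdots ba^{s_\ell}b .
\]
A subset of $\mathbb N^\ell$ is a {\em Presburger set} if it is first-order definable in $(\mathbb N,+)$.

\begin{lemma}[Ginsburg and Spanier \cite{GS}]\label{GS}
From a formula that defines a Presburger set $Q\subseteq\mathbb N^\ell$, one can compute a representation of $Q$ as a finite union of sets of the form
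\begin{equation}\label{linear}
\{r+m_1p_1+\dots+m_tp_t\mid m_1,\dots,m_t\in\mathbb N\},
\end{equation}
where $t\ge0$ and $r,p_1,\dots,p_t\in\mathbb N^\ell$.
\end{lemma}

\begin{lemma}\label{window}
Let ${\bf u}\in(C\cup X)^*$, and let $Q\subseteq\mathbb N^\ell$ be a Presburger set. The property that $\code{s}$ is a factor of $\sigma({\bf u})$ for some $s\in Q$ is testable. The same holds if ``is a factor of'' is replaced by ``is a prefix of'', ``is a suffix of'' or ``is equal to''.
\end{lemma}

\begin{proof}
By Lemma \ref{GS}, we may assume that $Q$ has the form \eqref{linear} with all $p_j\ne0$. Split $Q$ according to which of the coefficients $m_j$ vanish. In each part, discard the corresponding vectors $p_j$ and add one copy of each remaining $p_j$ to $r$. So we may also assume that $r\ge p_j$ coordinatewise for each $j$.

Write $r=(r_1,\dots,r_\ell)$ and $p_j=(p_{j1},\dots,p_{j\ell})$. Using unknowns $y_1,\dots,y_t$, put
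\[
{\bf v}_i=c_1^{r_i}y_1^{p_{1i}}\cdots y_t^{p_{ti}},\qquad {\bf v}=c_2{\bf v}_1c_2{\bf v}_2c_2\cdots c_2{\bf v}_\ell c_2 .
\]
With further unknowns $f_0,\dots,f_t,g_0,\dots,g_t$, consider the test
\[
{\bf u}=f_0{\bf v}g_0,\qquad {\bf u}=f_jy_jc_1g_j,\qquad {\bf u}=f_jc_1y_jg_j\qquad(1\le j\le t).
\]

If an extension $\theta$ of $\sigma$ solves these equations, then $\theta(y_j)a=a\theta(y_j)$, so $\theta(y_j)=a^{m_j}$ for some $m_j\in\mathbb N$. Hence $\theta({\bf v})=\code{s}$, where $s=r+\sum_jm_jp_j\in Q$, and this word is a factor of $\sigma({\bf u})$.

Conversely, let $\code{s}$ be a factor of $\sigma({\bf u})$, where $s=r+\sum_jm_jp_j$. Put $\theta(y_j)=a^{m_j}$. Then the first equation can be solved for $f_0$ and $g_0$. For each $j\ge1$, choose $i$ with $p_{ji}\ge1$. Then $s_i\ge r_i+m_j\ge m_j+1$. So $a^{m_j+1}$ is a factor of $\sigma({\bf u})$, and the two equations with index $j$ can be solved for $f_j$ and $g_j$.

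For the other three properties, omit $f_0$, $g_0$ or both from the first equation.
\end{proof}

Recall that a {\em counter machine} has finitely many counters with values in $\mathbb N$ and finitely many states. One state is {\em final} and carries no instruction. Every other state carries one instruction, which either increases a counter and passes to a specified state, or checks whether a counter is zero, decreases it if it is not, and chooses the next state accordingly. From an index of a recursively enumerable set $K$ of positive integers, one can construct a counter machine with the following property \cite{M}: started with $n-1$ in the first counter and zeros in the others, it reaches the final state if and only if $n\in K$.

The next lemma follows the method of \cite{JSSY,FR}. We arrange that each halting computation has exactly one code.

\begin{lemma}\label{machine}
Let $X=\{z,x\}$. From an index of a recursively enumerable set $K$ of positive integers, one can construct finitely many tests with the following properties.

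(i) Let $|\Sigma|=k$, and fix the images of the constants. Then $\sigma\mapsto|\sigma(z)|$ is a bijection from the set of assignments over $\Sigma$ that have these images and satisfy none of the tests onto $K$. For each of these assignments, $\sigma(z)$ is a power of $a$.

(ii) If $\sigma(x)=\epsilon$ and $\sigma(z)$ is a non-empty word with no letters from $\sigma(C)$, then the assignment $\sigma$ satisfies none of the tests.
\end{lemma}

\begin{proof}
Take a counter machine for $K$ with $d-1\ge1$ counters. Number its states by positive integers so that the initial state is $1$. We write a configuration as a $d$-tuple of positive integers: the values of the counters, each increased by one, followed by the state. The initial configuration for $n$ is then $(n,1,\dots,1)$. The set of final configurations and the successor relation on configurations are Presburger sets.

If $t_0,t_1,\dots$ is the computation for $n$, let $H_n$ be the sequence of integers obtained by concatenating $t_0,0,t_1,0,\dots$. This sequence is finite exactly when $n\in K$, and in that case it ends with a final configuration followed by $0$.

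Put ${\bf w}=c_2zc_2x$ and consider the following properties of an assignment $\sigma$.

\begin{enumerate}
\item[(a)] The word $\sigma(z)$ contains $\sigma(c_i)$ for some $i>1$, or $\sigma(x)$ contains $\sigma(c_i)$ for some $i>2$, or $\sigma({\bf w})$ ends with $a$.
\item[(b)] $\sigma({\bf w})=\code{s}$ for some sequence $s$ of length between $1$ and $d$.
\item[(c)] $\sigma({\bf w})$ has a prefix $\code{s}$, where $s\in\mathbb N^{d+1}$ is not of the form $(n,1,\dots,1,0)$ with $n\ge1$.
\item[(d)] $\sigma({\bf w})$ has a factor $\code{t,0,s}$, where $t$ is a configuration and $s$ has length between $1$ and $d+1$, and either $t$ is final, or $t$ has a successor $t'$ and $s$ is not a prefix of $(t',0)$.
\item[(e)] $\sigma({\bf w})$ has a suffix $\code{s}$, where $s\in\mathbb N^{d+1}$ is not of the form $(t,0)$ with $t$ a final configuration.
\end{enumerate}

Property (a) is expressed by tests of the forms $\{z=y_1c_iy_2\}$, $\{x=y_1c_iy_2\}$ and $\{{\bf w}=y_1c_1\}$. Properties (b)--(e) are testable by Lemma \ref{window}. We take all the resulting tests.

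(i) Suppose that $\sigma$ has none of the five properties. Since $\Sigma=\sigma(C)$ and (a) fails, we have $\sigma(z)=a^n$ for some $n$, and $\sigma({\bf w})=\code{h}$ for a sequence $h$ whose first entry is $n$. Since (b) and (c) fail, $n\ge1$ and $h$ begins with the first $d+1$ entries of $H_n$. Since (d) fails, induction on the number of configurations shows that $h$ is a prefix of $H_n$.

The zeros of $H_n$ are precisely the entries that follow its configurations. Since (e) fails, $h$ ends with a final configuration of the computation and the zero after it. So $n\in K$ and $h=H_n$. In particular, $n$ determines both $\sigma(z)$ and $\sigma(x)$.

Conversely, let $n\in K$. The word $\code{H_n}$ begins with $ba^nb$, so there is an assignment with $\sigma(z)=a^n$ and $\sigma({\bf w})=\code{H_n}$. Evidently, (a), (b), (c) and (e) fail for it. In any factor $\code{t,0,s}$ of $\code{H_n}$ with $t\in\mathbb N^d$, the tuple $t$ is one of the configurations of the computation in its own place. Hence (d) fails too.

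(ii) Here $\sigma({\bf w})=b\,\sigma(z)\,b$, and (a) fails. Property (b) fails because this word contains a letter other than $a$ and $b$. Each of (c), (d) and (e) requires more than two occurrences of $b$, so these properties fail as well.
\end{proof}

\section{Unambiguous morphisms represent all recursively enumerable sets}

\begin{theorem}\label{main}
Given $k\ge2$ and an index of a recursively enumerable set $K$ of positive integers, one can construct a pattern $\bf U$ and a variable $z\in\con({\bf U})$ such that the following holds for every alphabet $\Sigma$.

(i) If $|\Sigma|<k$, then $\bf U$ has no unambiguous morphism over $\Sigma$.

(ii) If $|\Sigma|=k$, then
\[
K=\{\,|\sigma(z)| : \sigma\text{ is unambiguous for }{\bf U}\text{ over }\Sigma\,\}.
\]
Each element of $K$ comes from exactly $k!$ unambiguous morphisms, and these differ from one another by permutations of $\Sigma$.

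(iii) If $|\Sigma|>k$, then $\bf U$ has infinitely many unambiguous morphisms over $\Sigma$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{sim} to the tests of Lemma \ref{machine}. There are no assignments over fewer than $k$ letters, so (i) follows from Theorem \ref{sim}(ii).

If $|\Sigma|=k$, then by Theorem \ref{sim} the unambiguous morphisms are exactly the assignments that satisfy none of the tests. There are $k!$ choices for the images of the constants, and permutations of $\Sigma$ preserve unambiguity. So (ii) follows from Lemma \ref{machine}(i).

Part (iii) follows from Theorem \ref{sim}(i) and Lemma \ref{machine}(ii).
\end{proof}

The next theorem answers Question \ref{q}. Completeness is meant with respect to many-one reductions.

\begin{theorem}\label{undec}
For a non-empty alphabet $\Sigma$, the existence of an unambiguous morphism over $\Sigma$ for a given pattern is decidable if and only if $\Sigma$ is infinite or $|\Sigma|=1$.

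If $|\Sigma|=k$ and $2\le k<\infty$, then this problem is $\Sigma^0_1$-complete. Moreover, there is a number $v_k$ such that it is $\Sigma^0_1$-hard already for patterns that have at most $v_k$ variables, have no unambiguous morphism over $k-1$ letters, and have one over $k+1$ letters.
\end{theorem}

\begin{proof}
The decidable cases are given by Fact \ref{easy}. Let $|\Sigma|=k$, where $2\le k<\infty$. By Fact \ref{check}, the problem belongs to $\Sigma^0_1$.

Fix a $\Sigma^0_1$-complete set $K$ of positive integers. For $n\ge1$, add to the tests of Lemma \ref{machine} the two tests
\[
\{z=y_1,\ \ c_1^{\,n-1}=y_1y_2\}\qquad\text{and}\qquad\{z=c_1^{\,n+1}y_1\},
\]
and let ${\bf U}_n$ be the pattern given by Theorem \ref{sim}. Its number of variables does not depend on $n$; call it $v_k$.

An assignment with $\sigma(z)=a^m$ satisfies the first new test exactly when $m<n$, and the second exactly when $m>n$. By Theorem \ref{sim} and Lemma \ref{machine}(i), the pattern ${\bf U}_n$ has an unambiguous morphism over $\Sigma$ if and only if $n\in K$.

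By Theorem \ref{sim}(ii), the pattern ${\bf U}_n$ has no unambiguous morphism over $k-1$ letters. The assignments described in Lemma \ref{machine}(ii) satisfy neither of the new tests. So by Theorem \ref{sim}(i), it has an unambiguous morphism over $k+1$ letters.
\end{proof}

\begin{cor}\label{noncomp}
(i) No algorithm, given a pattern that has an unambiguous morphism over some finite alphabet, finds the least size of such an alphabet.

(ii) Let $2\le|\Sigma|<\infty$. There is no recursive function $f$ such that every pattern $\bf U$ that has an unambiguous morphism over $\Sigma$ has one with $|\sigma({\bf U})|\le f(|{\bf U}|)$.
\end{cor}

\begin{proof}
(i) For the pattern ${\bf U}_n$ in the proof of Theorem \ref{undec}, the least size is $k$ if $n\in K$, and it is $k+1$ otherwise.

(ii) Such a function, together with Fact \ref{check}, would make the existence problem over $\Sigma$ decidable.
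\end{proof}

Finally, we determine the complexity of distinguishing the finite sets of unambiguous morphisms, which were considered in \cite{RS}, from the infinite ones.

\begin{cor}\label{fin}
Let $2\le|\Sigma|<\infty$. The set of patterns that have only finitely many unambiguous morphisms over $\Sigma$ is $\Sigma^0_2$-complete.
\end{cor}

\begin{proof}
A pattern $\bf U$ belongs to this set if and only if there is a number $m$ such that no morphism $\sigma$ with $|\sigma({\bf U})|>m$ is unambiguous for $\bf U$. By Fact \ref{check}, this is a $\Sigma^0_2$ condition. The set of indices of finite recursively enumerable sets is $\Sigma^0_2$-complete \cite[Chapter IV]{So}, and Theorem \ref{main}(ii) reduces it to the set in question.
\end{proof}

\end{document}
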